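\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\newcommand{\sphere}{\mathbb{S}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\Hom}{\mathcal{H}om}
\newcommand{\loc}{\mathrm{Loc}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\ideal}[1]{\langle #1\rangle}

\begin{document}

\title{Stratifying cochains on iterated spherical fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Shamir says that the derived category of cochains on a space is stratified by cohomology whenever the space is obtained, through finitely many odd spherical fibrations, from a space with even polynomial cohomology. We give a short proof whose only topological input is the Thom isomorphism. It rests on one exact triangle, attached to any map of commutative ring spectra whose cofibre is a suspension of its source, and it applies to spheres of every positive dimension.
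\end{abstract}

\maketitle

\section{Introduction}

Hopkins~\cite{Hopkins} and Neeman~\cite{NeemanTower} used the prime ideals of a commutative Noetherian ring to describe its thick subcategories of perfect complexes and the localizing subcategories of its derived category. Benson, Iyengar and Krause~\cite{BIKsupport,BIKstratifying} isolated the property responsible for such descriptions and called it \emph{stratification}. In~\cite{Shamir}, Shamir gave two stratification theorems for commutative ring spectra. In both, $k$ is $\Q$ or $\F_p$.

\begin{theorem}
\label{thm: polynomial}
If the homotopy of a commutative coconnective $\sphere$-algebra $R$ is a polynomial $k$-algebra on finitely many even generators, then $\pi_*R$ stratifies $\D(R)$.
\end{theorem}

The second and main theorem concerns \emph{soci} spaces. These sit at the top of a finite tower of odd spherical fibrations whose base has even polynomial cohomology (Definition~\ref{def: soci}).

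\begin{theorem}
\label{thm: soci}
For every soci space $X$, the canonical action of $H^*(X;k)$ stratifies $\D(\C^*X)$.
\end{theorem}

Shamir climbs the tower one fibration $S^n\to X\to Y$ at a time. Write $Q=\C^*Y$ and $R=\C^*X$. The crucial point is that an $R$-module $M$ builds $R\otimes_QM$, and for this he quotes two theorems on the bimodule $R\otimes_QR$. The rational one is~\cite[Proposition 10.5]{GHS}. The mod $p$ one is~\cite[Theorem 7.3]{BGS}, whose proof analyses a Serre spectral sequence with fibre $\Omega S^n$ and then lifts the outcome to cochains. He next transports the classification of localizing subcategories from $Q$ to $R$, and finally changes the acting ring.

Dell'Ambrogio and Stanley~\cite{DS} have since streamlined the proof of Theorem~\ref{thm: polynomial}, and we follow them for that part. We know of no later proof of Theorem~\ref{thm: soci}. The general criterion of~\cite{BCHV}, which relies on Lannes' theory, reduces it to an analogue of Chouinard's theorem that would still have to be verified.

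We keep the induction of~\cite{Shamir} and, as in~\cite{GHS,BGS}, work with bimodules. The two bimodule theorems are replaced by Proposition~\ref{pro: triangle}, whose proof is one paragraph. No Eilenberg--Moore theorem, rational model, classification theorem or change of acting ring is needed. For $k\neq\F_2$, Theorem~\ref{thm: soci} follows almost at once (Corollary~\ref{cor: odd} and Proposition~\ref{pro: odd step}).

For $k=\F_2$ more has to be said, because $R$ need not build $R\otimes_QR$ as a bimodule even when $n$ is odd (Example~\ref{exa: SO3}). At this prime, therefore, the bimodule statement behind~\cite{Shamir} is not available for arbitrary odd spherical fibrations. Two short lemmas on ring objects deal with this, and they lead to an argument that is independent of the characteristic and of the parity of $n$. Call a map $Q\to R$ of commutative $\sphere$-algebras \emph{spherical} if its cofibre in $\D(Q)$ is $\Sigma^{-n}Q$ for some $n$. The property we carry up the tower is a strong form of stratification, given in Definition~\ref{def: full}.

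\begin{theorem}
\label{thm: ascent}
Let $Q\to R$ be a spherical map. If $Q$ is finitely stratified, then so is $R$.
\end{theorem}

\subsection*{Organization of this paper}
Section~\ref{sec: stratification} fixes the language of stratification. The exact triangle is constructed in Section~\ref{sec: triangles}, and Section~\ref{sec: rings} contains what we need about ring objects. A reader interested only in Theorem~\ref{thm: soci} for $k\neq\F_2$ can skip Section~\ref{sec: rings}. The theorems are proved in Section~\ref{sec: proofs}, and Section~\ref{sec: examples} has two examples.

\subsection*{Notation and terminology}
We use $\sphere$-algebras as in~\cite{EKMM}. For a commutative $\sphere$-algebra $R$, the derived tensor product and function object in $\D(R)$ are written $\otimes_R$ and $\Hom_R$, and $\hom^*_R$ denotes graded morphisms. We call $R$ \emph{Noetherian} if $\pi_*R$ is. Elements and ideals of graded rings are homogeneous. The commutative $\sphere$-algebra of $k$-valued cochains on a space $X$ is $\C^*X$.

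An object $M$ \emph{builds} the objects of the localizing subcategory $\loc(M)$ that it generates. We write $\ideal{M}$ for the thick subcategory generated by all $Z\otimes_RM$ with $Z\in\D(R)$. Since $R$ builds every $Z$, we have $\ideal{M}\subseteq\loc(M)$. A \emph{ring object} is a monoid in $(\D(R),\otimes_R)$. Such an object is zero exactly when its unit is zero. Tensor products, extension of scalars and restriction of scalars preserve ring objects.

\section{Stratification and Koszul objects}
\label{sec: stratification}

In this section $R$ is a Noetherian commutative $\sphere$-algebra and $\qq$ is a prime of $\pi_*R$.

\subsection*{Stratification}
A $\pi_*R$-module is \emph{$\qq$-local} if the elements outside $\qq$ act invertibly on it, and \emph{$\qq$-torsion} if each of its elements is killed by a power of $\qq$. The objects whose homotopy has both properties form the localizing subcategory $\Gamma_\qq\D(R)$ of~\cite[Sections 4 and 5]{BIKsupport}. The local-global principle always holds for the canonical action of $\pi_*R$ on $\D(R)$ \cite[Theorem 7.2]{BIKstratifying}. Thus $\pi_*R$ \emph{stratifies} $\D(R)$ if and only if, for every $\qq$, each nonzero object of $\Gamma_\qq\D(R)$ builds all of $\Gamma_\qq\D(R)$.

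\subsection*{Koszul objects}
For $x\in\pi_*R$ let $M/x$ be the cone of multiplication by $x$ on $M$. Let $R_\qq$ be the localization of the module $R$ at $\qq$. A \emph{Koszul object at $\qq$} is any suspension of $R_\qq/x_1/\cdots/x_r$, where $x_1,\dots,x_r\in\qq$ generate the maximal ideal of $(\pi_*R)_\qq$. The following facts are standard.

\begin{lemma}
\label{lem: Koszul}
A Koszul object $K$ at $\qq$ is a compact generator of $\Gamma_\qq\D(R)$, and $K\otimes_RM\neq0$ for every nonzero $M\in\Gamma_\qq\D(R)$. All Koszul objects at $\qq$ generate the same thick subcategory, and one of them is a ring object.
\end{lemma}
\begin{proof}
Each $x_i^2$ acts as zero on $R/x_i$, hence on $K$, so $K\in\Gamma_\qq\D(R)$. An element of $\qq$ cannot act invertibly on a nonzero $\qq$-torsion module, so $M/x_1/\cdots/x_r\neq0$ by induction on $r$. If $\pi_*N$ is $\qq$-local, then $\Hom_R(K,N)$ is a suspension of $K\otimes_RN$. This shows that $K$ is a compact generator, and that the ring object $\Hom_R(K,K)$ is a Koszul object. Finally, the thick subcategory generated by a compact generator consists of all compact objects~\cite[Lemma 2.2]{NeemanConnection}.
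\end{proof}

\begin{definition}
\label{def: full}
An object $M\in\Gamma_\qq\D(R)$ is \emph{full} if $\ideal{M}$ contains one, and hence every, Koszul object at $\qq$. A commutative $\sphere$-algebra is \emph{finitely stratified} if it is Noetherian and, for every prime $\qq$, all nonzero objects of $\Gamma_\qq\D(R)$ are full.
\end{definition}

For ring objects, fullness is a local version of descendability in the sense of Mathew~\cite{Mathew}. By Lemma~\ref{lem: Koszul}, a full object $M$ builds $\Gamma_\qq\D(R)$ and satisfies $M\otimes_RN\neq0$ for every nonzero $N\in\Gamma_\qq\D(R)$. In particular, if $R$ is finitely stratified, then $\pi_*R$ stratifies $\D(R)$.

\section{Triangles arising from spherical maps}
\label{sec: triangles}

In this section $Q\to R$ is a spherical map with cofibre $\Sigma^{-n}Q$. Put $A=R\otimes_QR$, and make $R$ an $A$-module through the multiplication $\mu:A\to R$. An $A$-module $V$ has two underlying $R$-modules, one for each factor of $A$. We denote them by $V_1$ and $V_2$. Within this section, $\otimes_R$ and $\Hom_R$ always refer to the first factor.

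\subsection*{The Gysin map of the diagonal}
Applying $R\otimes_Q-$ to $Q\to R\to\Sigma^{-n}Q$ gives an exact triangle $R\to A\to\Sigma^{-n}R$ of $R$-modules, which is split by $\mu$. So $\pi_*A$ is free over $\pi_*R$ on $1$ and an element $x\in\pi_{-n}A$ with $\mu(x)=0$. Consequently $x^2=cx$ for a unique $c\in\pi_{-n}R$.

\begin{lemma}
\label{lem: Gysin}
There is a morphism $t:\Sigma^{-n}R\to A$ in $\D(A)$ with $t(1)=\pm x\pm c$. In particular $(1,t):R\oplus\Sigma^{-n}R\to A$ is an isomorphism in $\D(R)$.
\end{lemma}
\begin{proof}
The homotopy of the $A$-module $\Hom_R(A,R)$ is free over $\pi_*R$ on the basis $\mu,\lambda$ dual to $1,x$. Evaluating on $1$ and $x$ gives $x\lambda=\pm\mu\pm c\lambda$. Hence $\lambda,x\lambda$ is also a basis, which means that $\lambda:\Sigma^nA\to\Hom_R(A,R)$ is an isomorphism in $\D(A)$. Define $\Sigma^nt$ to be the $A$-linear composite
\[ R\cong\Hom_R(R,R)\xrightarrow{\ \mu^*\ }\Hom_R(A,R)\cong\Sigma^nA. \]
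The first map sends $1$ to $\mu=(\pm x\pm c)\lambda$.
\end{proof}

\subsection*{The triangle}
It helps to picture $R$ as a double cover of $Q$, possibly branched. Then $A$ has two sheets, one of which is the diagonal, and the hypothesis below says that $V$ lives on the other one.

\begin{proposition}
\label{pro: triangle}
Let $V$ be an $A$-module for which the morphism $t\otimes_AV$ is zero. Then there is an exact triangle in $\D(R)$
\[ \Sigma^{-n}V_1\longrightarrow R\otimes_QV\longrightarrow V_2, \]
where $R$ acts on the middle term through its left-hand factor.
\end{proposition}
\begin{proof}
For an $A$-module $W$, the natural map $W\otimes_RV\to W\otimes_AV$ is linear over $P=A\otimes_RA$, which acts on the target through the multiplication $P\to A$. Let $g$ be this map for $W=A$, let $f=t\otimes_RV$, and consider
\begin{equation}
\label{eq: triangle}
\Sigma^{-n}R\otimes_RV\xrightarrow{\ f\ }A\otimes_RV\xrightarrow{\ g\ }V.
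\end{equation}
By naturality $gf$ factors through $t\otimes_AV$, so $gf=0$ in $\D(P)$. By Lemma~\ref{lem: Gysin}, $f_*$ is injective and $\pi_*(A\otimes_RV)$ is the direct sum of the image of $f_*$ and $1\otimes\pi_*V$. The map $g_*$ carries the second summand isomorphically onto $\pi_*V$. Hence a lift of $f$ to the fibre of $g$ is an isomorphism, and~\eqref{eq: triangle} is an exact triangle in $\D(P)$. Restricting it to the second factor $R$ of the left-hand copy of $A$ gives the required triangle.
\end{proof}

\begin{corollary}
\label{cor: odd}
If $n$ is odd and $2$ is invertible in $\pi_0R$, then $R$ builds $A$ in $\D(A)$. Consequently every $M\in\D(R)$ builds $R\otimes_QM$.
\end{corollary}
\begin{proof}
By Bousfield localization away from $\loc(R)$, it suffices to show that an $A$-module $V$ with $\hom_A^*(R,V)=0$ is zero. Since $R$ builds $R\otimes_AV$, we have $\hom_A^*(R\otimes_AV,V)=0$. In particular $t\otimes_AV=0$, and~\eqref{eq: triangle} is exact in $\D(P)$. Its first term is restricted along $\mu\otimes1:P\to A$, so by adjunction its connecting morphism lies in
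\[ \hom_P^*(V,R\otimes_RV)\cong\hom_A^*(R\otimes_AV,V)=0. \]
Thus~\eqref{eq: triangle} splits.

Graded commutativity gives $x^2=0$, so $c=0$ and $t(1)=\pm x$. Let $x$ act on the homotopy of~\eqref{eq: triangle} through the left-hand copy of $A$. It acts as zero on the first term because $\mu(x)=0$, and on the last term because there it acts as $\pm g_*f_*$. Hence it acts as zero on the middle term. But $x\cdot(1\otimes v)=\pm f_*(v)$ and $f_*$ is injective, so $V=0$.

For the last assertion apply the functor $W\mapsto (W\otimes_A(R\otimes_QM))_1$, which takes $R$ to $M$ and $A$ to $R\otimes_QM$.
\end{proof}

\section{Ring objects supported at a prime}
\label{sec: rings}

Here $R$ is any Noetherian commutative $\sphere$-algebra and $\qq$ is a prime of $\pi_*R$. We abbreviate $\otimes_R$ to $\otimes$ and $\Gamma_\qq\D(R)$ to $\Gamma$, and we fix a Koszul object $K$ at $\qq$ which is a ring object.

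\subsection*{Nonvanishing of tensor products}
The first lemma is a connectedness statement in the spirit of Carlson~\cite{Carlson}. We prove it with an injective object of Brown--Comenetz type~\cite{BrownComenetz}.

\begin{lemma}
\label{lem: two rings}
If $T,T'\in\Gamma$ are nonzero ring objects and $T\oplus T'$ is full, then $T\otimes T'\neq0$.
\end{lemma}
\begin{proof}
Suppose $T\otimes T'=0$. Every morphism $W\to Z\otimes T$ factors through $W\otimes T$, and likewise for $T'$. So there are no nonzero morphisms between $\ideal{T}$ and $\ideal{T'}$ in either direction. The sums $C\oplus C'$ with $C\in\ideal{T}$ and $C'\in\ideal{T'}$ therefore form a thick subcategory, and by fullness $K$ is such a sum. Both summands are nonzero, since $C\otimes T=K\otimes T\neq0$ and $C'\otimes T'=K\otimes T'\neq0$. The objects $C$ and $C'$ are compact in $\Gamma$ and together generate it. Hence there are no nonzero morphisms between $\loc(C)$ and $\loc(C')$, and every object of $\Gamma$ is the sum of an object from each.

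Let $J$ be the graded injective hull of $\pi_*R/\qq$. It is an indecomposable, $\qq$-local and $\qq$-torsion module. Brown representability gives an object $I$ with
\[ \hom_R^*(-,I)\cong\mathrm{Hom}^*_{\pi_*R}(\pi_*(-),J). \]
Since $\pi_*I=J$, the object $I$ is indecomposable and belongs to $\Gamma$. So it lies in one of the two subcategories, say in $\loc(C)$. But $\pi_*C'$ is nonzero, $\qq$-local and $\qq$-torsion, so it contains a shifted copy of $\pi_*R/\qq$ and has a nonzero map to $J$. This gives $\hom_R^*(C',I)\neq0$, a contradiction.
\end{proof}

The second lemma passes from ring objects to arbitrary objects. Its last step is a form of the ghost lemma; see~\cite{Christensen}.

\begin{lemma}
\label{lem: two modules}
Assume that every nonzero ring object in $\Gamma$ is full. If $M,N\in\Gamma$ are nonzero and $M\oplus N$ is full, then $M\otimes N\neq0$.
\end{lemma}
\begin{proof}
Let $M_j$ be $M$ for even $j$ and $N$ for odd $j$. Define ring objects by
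\[ T_0=K,\qquad T_{j+1}=\Hom_R(M_j,M_j\otimes T_j), \]
so that $T_{j+1}$ is the endomorphism ring object of the free $T_j$-module on $M_j$. The morphism $T_j\to T_{j+1}$ adjoint to the identity of $M_j\otimes T_j$ preserves units. Each $\pi_*T_j$ is $\qq$-local, and it is killed by any power of $\qq$ that kills the unit of $K$. So $T_j\in\Gamma$. If $T_j\neq0$, then $T_j$ is full, so $M_j\otimes T_j\neq0$ and $T_{j+1}\neq0$. Thus no $T_j$ is zero.

Suppose $M\otimes N=0$. By adjunction, $\hom_R^*(Z\otimes M_{j+1},T_{j+1})=0$ for all $Z$ and $j$. Hence the cohomological functor $\operatorname{colim}_j\hom_R^*(-,T_j)$ vanishes on $\ideal{M\oplus N}$, and in particular on $K$. So the morphism $K=T_0\to T_j$ is zero for some $j$. It preserves units, which forces $T_j=0$, a contradiction.
\end{proof}

\subsection*{Killing a morphism in an algebra}
We shall also use the James construction, in the following standard form.

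\begin{lemma}
\label{lem: James}
Let $A$ be a commutative $\sphere$-algebra and $t:W\to A$ a morphism in $\D(A)$. There is an associative $A$-algebra $L$ with $t\otimes_AL=0$ which, as a module, is the homotopy colimit of a sequence $A=L_0\to L_1\to\cdots$ with cofibres $L_m/L_{m-1}\cong(\Sigma W)^{\otimes_Am}$.
\end{lemma}
\begin{proof}
Represent $t$ by a map from a cofibrant module $W$ with cone $CW$, and let $\mathcal F$ be the free associative $A$-algebra functor. Take for $L$ the pushout of algebras $A\leftarrow\mathcal F(W)\to\mathcal F(CW)$. In the word length filtration of this pushout, $L_{m-1}\to L_m$ is a cofibration with quotient $(CW/W)^{\otimes_Am}$ \cite[proof of Lemma 6.2]{SchwedeShipley}. The unit $\eta:A\to L$ satisfies $\eta t=0$ in $\D(A)$, and $t\otimes_AL$ is $(\eta t)\otimes_AL$ followed by the multiplication of $L$.
\end{proof}

\section{Stratifying iterated spherical fibrations}
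\label{sec: proofs}

We first recall the spaces in Theorem~\ref{thm: soci}. In the next definition all spaces, including the spheres, are rational if $k=\Q$ and $p$-complete if $k=\F_p$.

\begin{definition}[\cite{Shamir}]
\label{def: soci}
Let $X$ be a connected space with cohomology of finite type, whose fundamental group is trivial if $k=\Q$ and a finite $p$-group if $k=\F_p$. It is \emph{soci} (spherically odd complete intersections) if there is a tower of fibrations
\[ X=X_r\longrightarrow X_{r-1}\longrightarrow\cdots\longrightarrow X_0=B \]
in which every fibre is a sphere of odd dimension at least $3$, and $B$ is connected with $H^*(B;k)$ polynomial on finitely many even generators.
\end{definition}

\subsection*{The polynomial case}
The next result contains Theorem~\ref{thm: polynomial}. Its proof is Shamir's residue field argument in the form given in~\cite[Section 3]{DS}, and is included for completeness.

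\begin{proposition}
\label{pro: polynomial}
A commutative $\sphere$-algebra $R$ whose homotopy is a polynomial $k$-algebra on finitely many even generators is finitely stratified.
\end{proposition}
\begin{proof}
Let $\qq$ be a prime. The graded local ring $(\pi_*R)_\qq$ is regular, so its maximal ideal is generated by a regular sequence $x_1,\dots,x_d$ of elements of $\qq$. The homotopy of $K=R_\qq/x_1/\cdots/x_d$ is then the graded residue field $\kappa$. Multiplication by $x_i$ on $R/x_i$ vanishes on the bottom cell, so it factors through the top cell. That cell has odd degree while $\pi_*(R/x_i)$ is even, so $x_i$ acts as zero on $R/x_i$.

Let $M\in\Gamma_\qq\D(R)$ be nonzero. Every $x_i$ acts as zero on the nonzero object $N=K\otimes_RM$. Hence $\pi_*N$ is a graded $\kappa$-vector space, and each homotopy class $\Sigma^mR_\qq\to N$ extends, one $x_i$ at a time, to $\Sigma^mK\to N$. Extending the elements of a basis gives an isomorphism from a nonempty sum of suspensions of $K$ to $N$. Therefore $K\in\ideal{M}$.
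\end{proof}

\subsection*{The inductive step away from the prime $2$}
In this subsection and the next, $Q\to R$ is a spherical map with cofibre $\Sigma^{-n}Q$, and $Q$ is Noetherian. The long exact homotopy sequence shows that $\pi_*R$ is a finite $\pi_*Q$-module, so $R$ is Noetherian too. Fix a prime $\qq$ of $\pi_*R$, with preimage $\pp$ in $\pi_*Q$, and put $\Gamma=\Gamma_\qq\D(R)$. Let $K$ be a Koszul object at $\qq$ which is a ring object, and let $K'$ be a Koszul object at $\pp$. Directly from the definitions, restriction of scalars takes $\Gamma$ into $\Gamma_\pp\D(Q)$, and $K\otimes_QK'$ is a Koszul object at $\qq$.

\begin{proposition}
\label{pro: odd step}
Suppose that $n$ is odd and $2$ is invertible in $\pi_0R$. If $\pi_*Q$ stratifies $\D(Q)$, then $\pi_*R$ stratifies $\D(R)$.
\end{proposition}
\begin{proof}
A nonzero $M\in\Gamma$ builds $R\otimes_QM$ by Corollary~\ref{cor: odd}. Over $Q$ it builds $K'$, so $R\otimes_QM$ builds $R\otimes_QK'$. This in turn builds $K\otimes_QK'$, which generates $\Gamma$.
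\end{proof}

\subsection*{The inductive step in general}
The following argument uses neither Corollary~\ref{cor: odd} nor Proposition~\ref{pro: odd step}.

\begin{proof}[Proof of Theorem~\ref{thm: ascent}]
We must show that every nonzero object of $\Gamma$ is full. By hypothesis such an object $N$ is full as a $Q$-module. Applying $K\otimes_Q-$ to the relation $K'\in\ideal{N}$ in $\D(Q)$ gives
\begin{equation}
\label{eq: induced}
K\in\ideal{K\otimes_QN}\subseteq\ideal{R\otimes_QN}\qquad\text{for all nonzero }N\in\Gamma,
\end{equation}
where $R$ acts through the left-hand factors.

Let $A$ and $t$ be as in Section~\ref{sec: triangles}. For an $A$-module $W$ and $R$-modules $M$ and $N$, define the $A$-module $W(M,N)=W\otimes_A(M\otimes_QN)$. Its underlying $R$-modules satisfy
\begin{equation}
\label{eq: sides}
W(M,N)_1\cong M\otimes_RW(R,N)_1\in\ideal{M},\qquad
W(M,N)_2\cong W(M,R)_2\otimes_RN\in\ideal{N}.
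\end{equation}
Combining Proposition~\ref{pro: triangle} with~\eqref{eq: induced} and~\eqref{eq: sides} gives a criterion for fullness:
\begin{itemize}
\item[$(*)$] Let $M,N\in\Gamma$ and $V=W(M,N)$. If $V\neq0$ and $t\otimes_AV=0$, then $M\oplus N$ is full.
\end{itemize}
Indeed, $K\in\ideal{R\otimes_QV}\subseteq\ideal{V_1\oplus V_2}\subseteq\ideal{M\oplus N}$. A first application is:
\begin{itemize}
\item[$(**)$] If $M,N\in\Gamma$ are nonzero and $M\otimes_RN=0$, then $M\oplus N$ is full.
\end{itemize}
To see this take $V=A(M,N)=M\otimes_QN$. It is nonzero because $M$ is full over $Q$, and $t\otimes_AV=0$ because its source is a suspension of $R\otimes_AV\cong M\otimes_RN=0$.

Now let $L$ be the algebra that Lemma~\ref{lem: James} attaches to $t$. Put $E=K\otimes_QK$ and $W=E\otimes_AL$. Both are ring objects in $\D(A)$, and $t\otimes_AW=0$.

\emph{Case 1: $W=0$.} The unit of $E$ then maps to zero in $\pi_0(E\otimes_AL_m)$ for some $m$. The morphism $E\to E\otimes_AL_m$ is $E$-linear, so it is zero, and $E$ is a retract of $\Sigma^{-1}E\otimes_A(L_m/A)$. As $L_m/A$ has a finite filtration by suspensions of positive tensor powers of the $A$-module $R$, we get $E\in\ideal{R}$ in $\D(A)$.

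Let $M\in\Gamma$ be nonzero. The exact functor $U\mapsto U(R,M)_1$ from $\D(A)$ to $\D(R)$ takes $Z\otimes_AR$ to $(Z\otimes_AR)\otimes_RM$, so it takes $\ideal{R}$ into $\ideal{M}$. Applying it to $E$ gives $K\otimes_Q(K\otimes_RM)\in\ideal{M}$. Since $K\otimes_RM\neq0$, it follows from~\eqref{eq: induced} that $M$ is full.

\emph{Case 2: $W\neq0$.} By $(*)$, an object $M\in\Gamma$ is full as soon as $W(M,M)\neq0$. By~\eqref{eq: sides}, this module is obtained from $W$ by two tensor products over $R$:
\begin{equation}
\label{eq: two products}
W(R,M)_2\cong W_2\otimes_RM,\qquad W(M,M)_1\cong M\otimes_RW(R,M)_1.
\end{equation}
All the factors lie in $\Gamma$, because $W_2$ and $W(R,M)_1$ lie in $\ideal{K}$. If $M$ is a ring object, then all the factors are ring objects.

By $(**)$ and Lemma~\ref{lem: two rings}, the tensor product of two nonzero ring objects of $\Gamma$ is nonzero. So~\eqref{eq: two products} shows that every nonzero ring object of $\Gamma$ is full. By $(**)$ and Lemma~\ref{lem: two modules}, the tensor product of any two nonzero objects of $\Gamma$ is therefore nonzero. Now~\eqref{eq: two products} shows that every nonzero object of $\Gamma$ is full.
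\end{proof}

\subsection*{Spaces and cochains}
Call a map $X\to Y$ of connected spaces an \emph{orientable spherical fibration} if its homotopy fibre has the $k$-cohomology of a sphere $S^n$ with $n\geq1$, and $\pi_1Y$ acts trivially on this cohomology.

\begin{lemma}
\label{lem: Thom}
For such a map, $\C^*Y\to\C^*X$ is spherical with cofibre $\Sigma^{-n}\C^*Y$.
\end{lemma}
\begin{proof}
The fibre of $\C^*Y\to\C^*X$ is a $\C^*Y$-module whose homotopy is the relative cohomology $H^*(Y,X;k)$. By the Thom isomorphism this is free over $H^*(Y;k)$ on one class of codegree $n+1$. That class defines an isomorphism from $\Sigma^{-n-1}\C^*Y$ to the fibre.
\end{proof}

\begin{theorem}
\label{thm: towers}
Let $X=X_r\to\cdots\to X_0=B$ be a tower of orientable spherical fibrations, with $H^*(B;k)$ polynomial on finitely many even generators. Then $\C^*X$ is finitely stratified, and so $H^*(X;k)$ stratifies $\D(\C^*X)$.
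\end{theorem}
\begin{proof}
Use induction on $r$. Proposition~\ref{pro: polynomial} is the case $r=0$, and the step is Lemma~\ref{lem: Thom} together with Theorem~\ref{thm: ascent}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: soci}]
The fibres in Definition~\ref{def: soci} are simply connected, so every $X_i$ has fundamental group $\pi_1X$. This group has no nontrivial homomorphism to $k^\times$. Hence all the fibrations are orientable, and Theorem~\ref{thm: towers} applies. When $k\neq\F_2$, the same induction can be run with Proposition~\ref{pro: odd step} in place of Theorem~\ref{thm: ascent}.
\end{proof}

\section{Examples}
\label{sec: examples}

\subsection{An odd sphere at the prime $2$}
\label{exa: SO3}
Let $k=\F_2$ and consider $S^3\to BSO(3)\to BSO(4)$, with $Q=\C^*BSO(4)$ and $R=\C^*BSO(3)$. By the Eilenberg--Moore theorem, $A=R\otimes_QR$ is the cochain algebra of the fibrewise one-point compactification of the universal $3$-plane bundle. The map $\mu$ is restriction to the section at infinity, and $x$ is the Thom class. Thus $x^2=w_3x$, and $x$ is not nilpotent. On the other hand, $x$ acts locally nilpotently on the homotopy of every $A$-module built by $R$. So $R$ does not build $A$.

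The hypothesis on $2$ in Corollary~\ref{cor: odd} therefore cannot be dropped. For the same reason, $A$ is not an extension of two suspensions of $R$ in $\D(A)$, as the odd-dimensional case of~\cite[Theorem 7.3]{BGS} would require here. We do not know whether this behaviour can occur within an soci tower. Theorem~\ref{thm: ascent} applies either way.

\subsection{Finite abelian groups}
Let $k=\F_p$ and let $G$ be a product of $r$ finite cyclic $p$-groups, embedded factor by factor in $(S^1)^r$. Enlarging one cyclic factor to a circle at a time writes $BG\to(\mathbb{C}P^\infty)^r$ as a tower of principal circle bundles. Circles are excluded from Definition~\ref{def: soci} but allowed in Theorem~\ref{thm: towers}. Hence $H^*(BG;k)$ stratifies $\D(\C^*BG)$, which recovers the abelian case of the theorem of Benson, Iyengar and Krause on $p$-groups~\cite{BIKgroups}.

\end{document}
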